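# Stability of the ball and of the sphere under $L^2$-curvature pinching in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study compact Riemannian $n$-manifolds whose curvature is pinched only in $L^2$. For $n\ge5$ this norm lies below the scale-invariant one, and the pinching does not control the topology. We show that it still determines the geometry outside a small set. An almost flat manifold with almost unit umbilic boundary is close to a finite quotient of the Euclidean ball, with an error linear in the pinching. No Sobolev constant is involved. For closed manifolds with curvature close to $1$ we assume only an upper volume bound. Such a manifold splits, along a hypersurface of small area, into pieces of small volume and pieces close to spherical orbifolds. The proofs combine Bochner estimates for bounded tensors, a frequency-lowering argument and an averaged Li–Yau inequality.

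## 1. Introduction

Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold of dimension $n\geq3$, with Riemann tensor $\mathrm R$ and Ricci tensor $\mathrm{Ric}$. We write $\mathrm R_1$ for the algebraic curvature tensor of constant sectional curvature $1$, and $\lambda_1$ for the first non-zero (Neumann) eigenvalue of the Laplacian on functions.

When $\partial M\ne\emptyset$, let $N$ be the outward unit normal, $\gamma$ the induced metric and $\theta=\nabla N$ the second fundamental form. We regard $\gamma$ and $\theta$ as tensors of $M$ vanishing on $N$, and set
$$
[\theta-\gamma]:=\inf\Big\{\|\Theta\|_{H^1(M)}+\|\Theta\|^2_{L^4(M)}\ :\ \Theta\text{ smooth},\ \Theta|_{\partial M}=\theta-\gamma\Big\}.
$$
Let $c_{\rm tr}$ be the best constant in $\|f\|_{L^1(\partial M)}\le c_{\rm tr}\|f\|_{W^{1,1}(M)}$.

The model space $(\mathbb M,g_0)\subset\mathbb R^m$ is either the closed unit ball $\mathbb B^n$, with $m=n$, or the unit sphere $\mathbb S^n$, with $m=n+1$. Open sets, and their frontiers $\operatorname{Fr}$, are understood relative to $M$ or $\mathbb M$.

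**Definition 1.1.** Let $\Gamma\subset O(m)$ be a finite group. An open set $U\subset M$ is *$(a,b)$-close to $\mathbb M/\Gamma$* if there exist an open set $\Omega\subset U$, a $\Gamma$-invariant open set $G\subset\mathbb M$ on which $\Gamma$ acts freely, and a diffeomorphism $\Phi:\Omega\to G/\Gamma$, such that
$$
\tfrac12g\le\Phi^*g_0\le2g,\qquad \|\Phi^*g_0-g\|_{H^1(\Omega)}\le a,
$$
$$
|U\setminus\Omega|+|\mathbb M\setminus G|+\mathcal H^{n-1}(\operatorname{Fr}G)\le b .
$$

We prove two theorems. In both, $\varepsilon_0>0$ and $C$ depend only on $n$ and $\Lambda\geq1$, and $0<\varepsilon\le\varepsilon_0$.

**Theorem 1.2.** *Assume that $\partial M\neq\emptyset$, that*
$$
|M|,\ \ |\partial M|^{-1},\ \ \lambda_1^{-1},\ \ c_{\rm tr}\ \le\Lambda, \tag{1.1}
$$
*and that*
$$
\|\mathrm R\|_{L^2(M)}\le\varepsilon,\qquad[\theta-\gamma]\le\varepsilon. \tag{1.2}
$$
*Then $M$ is $(C\varepsilon,C\varepsilon^2)$-close to $\mathbb B^n/\Gamma$ for some finite group $\Gamma\subset O(n)$.*

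**Theorem 1.3.** *Assume that $M$ is closed and that*
$$
|M|\le\Lambda,\qquad\|\mathrm R-\mathrm R_1\|_{L^2(M)}\le\varepsilon. \tag{1.3}
$$
*Then there is a smooth closed hypersurface $\Sigma$, possibly empty, with $|\Sigma|\le C\varepsilon$, such that $M\setminus\Sigma$ is a finite disjoint union of open sets $U$, each satisfying one of the following:*

- *$|U|\le\Lambda^{-1}$;*
- *$U$ is $(C\varepsilon,C\varepsilon)$-close to $\mathbb S^n/\Gamma_U$ for some finite group $\Gamma_U\subset O(n+1)$.*

*If in addition $|M|\ge\Lambda^{-1}$ and $\lambda_1\ge\Lambda^{-1}$, then $M$ itself is $(C\varepsilon,C\varepsilon^2)$-close to a finite quotient of $\mathbb S^n$.*

**Notations.** We write $\|\cdot\|_p$ for the $L^p(M)$-norm, and $A\lesssim B$ if $A\le CB$ with $C=C(n,\Lambda)$. Any further dependence appears as a subscript. The Laplacian is $\Delta=\operatorname{tr}\nabla^2$.

**Remarks on Theorems 1.2 and 1.3.**

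1. *A set must be removed when $n\ge5$.* Take the connected sum of the model with any closed manifold, at scale $r$. The squared $L^2$-pinching is $O(r^{n-4})$, and the constants in (1.1) stay bounded as $r\to0$.

2. *Non-trivial groups occur.* Let $n\ge6$ be even. The total space of $\mathcal O(-k)\to\mathbb{CP}^{n/2-1}$ carries a metric isometric to $\mathbb C^{n/2}/\mathbb Z_k$ outside a compact set. Scaling by $r$ and truncating at radius $1$ gives examples for Theorem 1.2 with $\Gamma=\mathbb Z_k$ and $\varepsilon^2=O(r^{n-4})$.

3. *The manifold can split.* For $n\geq5$, models can be joined by thin necks at arbitrarily small cost. This explains $\lambda_1$ in (1.1) and $\Sigma$ in Theorem 1.3. Chains of lens spaces show that the small pieces can carry all the volume.

4. *The volume is quantised.* In Theorem 1.2 we get $|M|=|\mathbb B^n|/|\Gamma|+O(\varepsilon)$. In particular, $\Gamma$ is trivial if $|M|\ge\frac23|\mathbb B^n|$. Models of radius $1+\varepsilon$ show that the linear rate is optimal.

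5. *What is not obtained.* The constants come from a compactness argument and are not explicit. The metric is estimated in $H^1$, not in $H^2$, and we do not claim that the size of the removed set is optimal. For $n=3$ the conclusion of [Gra25] is stronger than ours, and its trace hypothesis is different.

**Why dimension four is not a barrier.** The Bochner formula for a tensor $u$ contains the error term $\int|\mathrm R||\nabla u|^2$. The usual way to absorb it is the embedding $H^1\subset L^4$, which requires $n\le4$ and a Sobolev constant. However, a tensor satisfying the Neumann condition obeys
$$
\|\nabla u\|_4^2\le(\sqrt n+2)\,\|u\|_\infty\|\nabla^2u\|_2 \tag{1.4}
$$
on every manifold, as one sees by integrating $\operatorname{div}(|\nabla u|^2\,u\cdot\nabla u)$. The heat flow does not increase $\|u\|_\infty$, so second-order estimates are available in every dimension. The difficulty is to turn them into geometry, because there are no coordinates to start from, no volume doubling and no diameter bound.

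**Outline of the proof.** Section 2 constructs a radius section $X$ and shows that the heat flow makes every bounded tensor almost parallel. Section 3 proves an averaged lower bound for the heat kernel.

We then pass to a sequence with $\varepsilon\to0$. Its almost parallel tensors define a closed group $\Gamma\subset O(m)$ and, together with $X$, maps $\Phi$ to $\mathbb M/\Gamma$ (Section 4). The main step is Section 5, where we show that all tensors of bounded frequency are asymptotically pulled back by $\Phi$.

Comparing heat kernels then shows that $\Gamma$ is finite and that the volume is at most $|\mathbb M|/|\Gamma|$ (Section 6). This forces $\Phi$ to have multiplicity one (Section 7). Section 8 concludes.

**Related works.** Our starting point is the theorem of Graf [Gra25] for the $3$-ball, which assumes a bound on the Sobolev constant. The harmonic radius vectorfield is taken from that paper.

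The pinching and compactness theorems known to us use at least one of the following hypotheses:

- control of the curvature in $L^p$ with $p\ge n/2$, or in a scale-invariant Morrey norm [Gao90, Yan92, PW97, CWY22, CM26];
- a pointwise curvature bound, as in the $L^2$-pinching theorem of Min-Oo and Ruh [MR90];
- a pointwise Ricci bound together with non-collapsing [CCT02, CD14].

The closest in conclusion is the work of Chen and Donaldson [CD14], who show under the third hypothesis that $L^1$-flat limits are Euclidean orbifolds. None of the three hypotheses is made here.

Removing a set of small boundary area and controlling the multiplicity of the resulting map follows the approach of Dong and Song [DS25] to the stability of the positive mass theorem. Inequality (1.4) is Hamilton's interpolation inequality [Ham82], and the connection on $TM\oplus\mathbb R$ used for the sphere goes back to Ruh [Ruh71]. Section 3 integrates the computation of Li and Yau [LY86]; for pointwise versions with $p>n/2$, see [ZZ17]. Multiplying an eigenfunction by the position vector, as in Section 5, is an idea of Payne, Pólya and Weinberger [PPW56].

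## 2. The radius section and Bochner estimates

We treat both theorems together. *Case B* refers to (1.1)–(1.2) and *case S* to (1.3). In both, $\varepsilon\le1$ is small depending on $n$ and $\Lambda$.

In case B, let $E=TM$. Let $X$ solve $\Delta X=0$ with $X=N$ on $\partial M$. Since $|X|^2$ is subharmonic, $|X|\le1$. Fix an extension $\Theta$ of $\theta-\gamma$ with $\|\Theta\|_{H^1}+\|\Theta\|_4^2\le2\varepsilon$. The trace inequality for constants gives $|M|\ge\Lambda^{-2}$. Applying the Poincaré and trace inequalities to $f$ minus its mean gives
$$
\|f\|_2\lesssim\|\nabla f\|_2+\|f\|_{L^2(\partial M)}. \tag{2.1}
$$

In case S, let $E=TM\oplus\mathbb R$, with the metric connection
$$
\nabla_Z(Z',f)=\big(\nabla_ZZ'+fZ,\ Zf-g(Z,Z')\big).
$$
Its curvature is $\mathrm R-\mathrm R_1$, acting on the first factor. Let $X=(0,1)$.

In both cases $TM\subset E$, and we define an $E$-valued $1$-form $Y$ by $Y(Z)=\nabla_ZX-Z$. It vanishes in case S.

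A *type* $W$ is a finite direct sum of tensor powers of $\mathbb R^m$. A *tensor of type $W$* is a section of the corresponding sum of tensor powers of $E$. We write $Du$ for $\nabla u$ regarded as a tensor of type $\mathbb R^m\otimes W$. Then $|\nabla Du|^2=|\nabla^2u|^2$ in case B, and
$$
|\nabla Du|^2=|\nabla^2u|^2+|\nabla u|^2\quad\text{in case S}. \tag{2.2}
$$
For a tensor-valued $1$-form $\omega$, put $(d\omega)_{ik}=\nabla_i\omega_k-\nabla_k\omega_i$ and
$$
\mathcal B(\omega)=\|\omega\|^2_{L^2(\partial M)}\ \text{ in case B},\qquad \mathcal B(\omega)=(n-1)\|\omega\|_2^2\ \text{ in case S}.
$$

**Lemma 2.1.** *Let $\omega$ take values in tensors of type $W$. In case B, assume that $\omega(N)=0$ or that $\omega|_{T\partial M}=0$. Then, for $0<\alpha<1$,*
$$
(1-\alpha)\|\nabla\omega\|_2^2+\mathcal B(\omega)\le\tfrac12\|d\omega\|_2^2+\|\operatorname{div}\omega\|_2^2+C_W\alpha^{-1}\varepsilon\|\omega\|_4^2 .
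$$

*Proof.* We have $|\nabla\omega|^2=\frac12|d\omega|^2+\nabla_i\omega_k\cdot\nabla_k\omega_i$ and
$$
\nabla_i\big(\omega_k\cdot\nabla_k\omega_i-\omega_i\cdot\operatorname{div}\omega\big)=\nabla_i\omega_k\cdot\nabla_k\omega_i-|\operatorname{div}\omega|^2+\omega_k\cdot[\nabla_i,\nabla_k]\omega_i .
$$
Up to an error $O_W(\varepsilon\|\omega\|_4^2)$, the commutator term integrates to $0$ in case B and to $\mathcal B(\omega)$ in case S.

In case B, the boundary flux of the left-hand side is $-\theta(\omega,\omega)$ if $\omega(N)=0$, and $-\operatorname{tr}\theta\,|\omega|^2$ if $\omega|_{T\partial M}=0$. Both are at most $-|\omega|^2+\sqrt n|\Theta||\omega|^2$. The trace inequality gives
$$
\int_{\partial M}|\Theta||\omega|^2\lesssim\varepsilon\|\omega\|_4^2+\varepsilon^{1/2}\|\omega\|_4\|\nabla\omega\|_2 ,
$$
and we conclude by Young's inequality. ∎

**Proposition 2.2.** *We have $\|Y\|_{H^1}\lesssim\varepsilon$.*

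*Proof.* Only case B needs a proof. There $\operatorname{div}Y=0$ and $|dY|\lesssim|\mathrm R|$, and $Y-\Theta$ vanishes on $T\partial M$. Lemma 2.1 and (2.1), applied to $Y-\Theta$, give
$$
\|Y\|_{H^1}^2\lesssim\varepsilon^2+\varepsilon\|Y\|_4^2 .
$$
Write $|Y|^4=|Y|^2\,Y_i\cdot\nabla_iX-|Y|^2\operatorname{tr}Y$ and integrate by parts. Using $|X|\le1$ and the trace inequality, we get
$$
\|Y\|_4^4\lesssim\int_{\partial M}|Y|^3+\int_M|Y|^2\big(|\nabla Y|+|Y|\big)\lesssim\|Y\|_4^2\|Y\|_{H^1}.
$$
Thus $\|Y\|_4^2\lesssim\|Y\|_{H^1}$, and the result follows by absorption. ∎

**Lemma 2.3.** *Let $u$ be a smooth tensor of type $W$ with $|u|\le1$ and $\nabla_Nu=0$. Then, for $0<\alpha<\frac12$,*
$$
(1-2\alpha)\|\nabla^2u\|_2^2+\mathcal B(\nabla u)\le\|\Delta u\|_2^2+C_W\alpha^{-3}\varepsilon^2. \tag{2.3}
$$
*Moreover, with $C_0$ independent of $W$,*
$$
\|\nabla u\|_{H^1}^2\le C_0\|\Delta u\|_2^2+C_W\varepsilon^2. \tag{2.4}
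$$

*Proof.* Apply Lemma 2.1 to $\omega=\nabla u$, for which $\|d\omega\|_2\lesssim_W\varepsilon$, and use (1.4). For (2.4), take $\alpha=\frac14$ and, in case B, apply (2.1) to $|\nabla u|$. ∎

Let $P_t$ be the Neumann heat semigroup on tensors. By the maximum principle it contracts $L^\infty$, and hence every $L^p$ with $p\geq2$. Put
$$
\mathcal P:=P_{t_*},\qquad t_*:=2+\lceil\varepsilon^{-1/2}\rceil .
$$

**Proposition 2.4.** *If $u$ is a measurable tensor of type $W$ with $|u|\le1$, then*
$$
\|\nabla\mathcal Pu\|_{H^1}+\|\nabla\mathcal Pu\|_4^2\le C_W\varepsilon. \tag{2.5}
$$
*If also $u\in H^1$, then, with $C_1$ independent of $W$,*
$$
\|u-\mathcal Pu\|_2\le C_1\|\nabla u\|_2+C_W\varepsilon^{1/2}. \tag{2.6}
$$

*Proof.* Let $\mathcal D(t)=\|\nabla P_tu\|_2^2$, so that $\mathcal D'=-2\|\Delta P_tu\|_2^2$. By (2.4),
$$
\mathcal D(t)\le e^{-2(t-s)/C_0}\mathcal D(s)+C_W\varepsilon^2\qquad(s\le t).
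$$
Since $\mathcal D(1)\le|M|$ and $\|\Delta P_tu\|_2$ is non-increasing, we get $\|\Delta\mathcal Pu\|_2^2\le\mathcal D(t_*-1)\lesssim_W\varepsilon^2$. Now (2.5) follows from (2.4) and (1.4).

For (2.6), sum the inequalities $\|P_{k+1}u-P_ku\|_2\le\mathcal D(k)^{1/2}$ over $0\le k<t_*$. ∎

## 3. An averaged Li–Yau inequality

Let $H_t(x,y)$ be the scalar Neumann heat kernel. The next proposition replaces Bishop's volume bound.

**Proposition 3.1.** *For $0<t\le1$,*
$$
\iint\frac{|\nabla_yH_t|^2}{H_t}\,dx\,dy\lesssim\frac1t. \tag{3.1}
$$
*Let $\Psi:\mathbb R\to[0,1]$ be smooth, non-decreasing and Lipschitz, and put*
$$
c_\Psi=\int_{\mathbb R^n}(4\pi)^{-n/2}e^{-|z|^2/4}\,\Psi(-|z|^2/4)\,dz.
$$
*Then, for every measurable $A\subset M$,*
$$
\int_A\int_MH_t\,\Psi\Big(\log\big((4\pi t)^{n/2}H_t\big)\Big)\,dy\,dx\ge c_\Psi|A|-C_\Psi\sqrt{\varepsilon t}. \tag{3.2}
$$

*Proof.* All derivatives are taken in $y$. Put $\xi=\log H$ and $\langle f\rangle=\iint fH\,dx\,dy$. If $f$ depends only on $y$, then $\langle f\rangle=\int_Mf$. Define
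$$
I=\langle|\nabla\xi|^2\rangle=-\langle\Delta\xi\rangle,\qquad J=\langle|\nabla^2\xi|^2\rangle\ge\frac{I^2}{n\Lambda}.
$$
Integrating $\operatorname{div}(H|\nabla\xi|^2\nabla\xi)$ gives $\langle|\nabla\xi|^4\rangle\le(\sqrt n+2)^2J$.

Let $\rho=|\mathrm{Ric}|$ in case B and $\rho=|\mathrm{Ric}-(n-1)g|$ in case S. By the trace and Hölder inequalities,
$$
\mathcal E:=\langle\rho|\nabla\xi|^2\rangle+\int_M\int_{\partial M}|\Theta||\nabla\xi|^2H\ \lesssim\ \varepsilon J^{1/2}+\varepsilon^{1/2}J^{3/4}. \tag{3.3}
$$
The Bochner formula and the Neumann condition give
$$
(\partial_t-\Delta)(H\Delta\xi)=2H\big(|\nabla^2\xi|^2+\mathrm{Ric}(\nabla\xi,\nabla\xi)\big),\qquad N(H\Delta\xi)=2H\theta(\nabla\xi,\nabla\xi).
$$
Hence $I'\le-2J+2\mathcal E\le-J+C\varepsilon^2$. Comparison with the Riccati equation yields $I\lesssim1/t$, which is (3.1). Integrating the same inequality gives $\int_t^{2t}J\lesssim1/t$. Summing (3.3) over dyadic intervals, we obtain
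$$
\int_0^ts^2\mathcal E\,ds\lesssim\varepsilon^{1/2}t^{3/2}.
$$

Now let $Q=\Delta\xi+\frac n{2t}$. Then
$$
(\partial_t-\Delta)(t^2HQ)=2t^2H\Big(\big|\nabla^2\xi+\tfrac g{2t}\big|^2+\mathrm{Ric}(\nabla\xi,\nabla\xi)\Big).
$$
By Kato's inequality, the negative part $Q_-$ satisfies $\frac d{dt}\big(t^2\langle Q_-\rangle\big)\le2t^2\mathcal E$. Moreover, $t^2\langle Q_-\rangle\lesssim t^2J^{1/2}$ tends to zero along a sequence $t\to0$. Therefore $\langle Q_-\rangle\lesssim(\varepsilon/t)^{1/2}$.

Finally, put $\zeta=\xi+\frac n2\log(4\pi t)$. For each $x$, integration by parts gives
$$
\frac d{dt}\int_MH\,\Psi(\zeta)\,dy=\int_MH\,\Psi'(\zeta)\,Q\,dy\ge-\sup\Psi'\int_MHQ_-\,dy .
$$
For interior $x$, the short-time asymptotics of $H$ and Fatou's lemma give $\liminf_{t\to0}\int H\Psi(\zeta)\,dy\ge c_\Psi$. Integrating in time and over $A$ proves (3.2). ∎

## 4. Parallel tensors and the group $\Gamma$

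From now on, $M_j$ is a sequence of manifolds, all in case B or all in case S, with $\Lambda$ fixed and $\varepsilon_j\to0$. All limits in $j$ are taken along a fixed non-principal ultrafilter. "For most $j$" means for a set of indices belonging to it. Constants may depend on the sequence, but not on $j$.

A sequence of tensors $T_j$ of a fixed type is *parallel* if
$$
\|T_j\|_\infty\le C,\qquad\|\nabla T_j\|_{H^1}+\|\nabla T_j\|_4^2\le C\varepsilon_j .
$$
Two sequences are *equivalent* if their difference tends to zero in $L^2$. By Proposition 2.4, a uniformly bounded sequence $u_j$ is equivalent to a parallel one if and only if $\|u_j-\mathcal P_ju_j\|_2\to0$. This holds whenever $\|\nabla u_j\|_2\to0$. The condition is closed for the seminorm $\lim\|\cdot\|_2$. It is also preserved under composition with Lipschitz $O(m)$-invariant functions.

### 4.1. Pieces and atoms

A *piece* is a sequence of measurable sets $A_j\subset M_j$ such that $1_{A_j}$ is equivalent to a parallel sequence. Its volume is $\lim|A_j|$. Up to equivalence, the pieces form a Boolean algebra.

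An increasing sequence of pieces $A^k$ has as supremum the piece $A_j^{k(j)}$, where $k(j)\to\infty$ slowly enough. The pieces therefore form a finite measure algebra. Decomposing it into its atomic and non-atomic parts gives the following.

**Lemma 4.1.** *There is a finite partition of $M_j$ into pieces, each of which is an atom or has volume less than $\Lambda^{-1}$. If $\lambda_1(M_j)$ and $|M_j|$ are bounded below by positive constants, then $M_j$ is itself an atom.*

The last statement follows from the Poincaré inequality.

Until the end of Section 7, we fix an atom $A_j$ of volume $V>0$, and put $\eta_j=\mathcal P_j1_{A_j}$.

If $f_j$ is a scalar parallel sequence, then $\{f_j>c\}$ is a piece for all but countably many $c$. So $f_j$ converges in measure to a constant on $A_j$. Applying this to invariant Lipschitz functions of a parallel sequence $S_j$ of any type, we see that $S_j$ concentrates, on $A_j$, on a single $O(m)$-orbit. We call it the *limit orbit* of $S_j$.

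### 4.2. The group and the map

Closed subgroups of $O(m)$ satisfy the descending chain condition. We can therefore choose a parallel sequence $T_j$, and a point $\tau$ of its limit orbit $\mathcal O$, whose stabiliser $\Gamma$ is minimal among all such choices. We include $\eta_j$ as a component of $T_j$. This does not change $\Gamma$.

Fix $r<\frac12$ smaller than the radius of a tubular neighbourhood of $\mathcal O$, and set
$$
A_j'=\{\operatorname{dist}(T_j,\mathcal O)<r\}.
$$
Then $|A_j\triangle A_j'|\to0$, and $\eta_j>\frac12$ on $A'_j$.

At a point of $A_j'$, call an orthonormal frame of $E$ *adapted* if $\tau$ is the point of $\mathcal O$ nearest to the components of $T_j$ in that frame. The adapted frames form one $\Gamma$-orbit. The components of $X_j$ in an adapted frame thus define a map
$$
\Phi_j:A_j'\to\mathbb M/\Gamma .
$$

Let $F:\mathbb M\to W$ be smooth and $\Gamma$-equivariant. Its *pull-back* $F_j$ is the tensor whose components in an adapted frame are $\chi(T_j)F(X_j)$. Here $\chi$ is a fixed smooth invariant cut-off, equal to $1$ near $\mathcal O$ and supported in $\{\operatorname{dist}(\cdot,\mathcal O)<r\}$.

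The tensor $F_j$ is a fixed smooth $O(m)$-equivariant function of $(X_j,T_j)$. Let $\partial F:\mathbb M\to\mathbb R^m\otimes W$ be the gradient of $F$ along $\mathbb M$. The chain rule gives
$$
DF_j=(\partial F)_j+O\big(|Y_j|+|\nabla T_j|\big). \tag{4.1}
$$

Call $F:\mathbb M\to\mathbb R^m\otimes W$ *tangential* if $x\cdot F(x)=0$ whenever $|x|=1$. Its pull-back is then a tensor-valued $1$-form on $M_j$, which vanishes on $N$ in case B. By (4.1) and Stokes' formula,
$$
\int\nabla u\cdot F_j+\int u\cdot(\operatorname{div}F)_j=O(\varepsilon_j)\|u\|_2\qquad(u\in H^1). \tag{4.2}
$$

**Lemma 4.2.**

1. *For equivariant $F,F'$ we have $\lim\int F_j\cdot F_j'=\frac V{|\mathbb M|}\int_{\mathbb M}F\cdot F'$. In particular, the push-forward of the volume by $\Phi_j$ converges weakly to the image of $\frac{V}{|\mathbb M|}d\mathrm{vol}_{g_0}$ in $\mathbb M/\Gamma$.*
2. *Let $F$ be an equivariant Neumann eigenmap, $\Delta F=-\mu F$. Then $\varphi(-\Delta)F_j-\varphi(\mu)F_j\to0$ in $L^2$ for every bounded continuous $\varphi$.*
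3. *If $S_j$ is parallel, then $\eta_jS_j$ is equivalent to a pull-back.*

*Proof.* (1) Solve the Neumann problem $\Delta\phi=F\cdot F'-c$ on $\mathbb M$, where $c$ is the mean of $F\cdot F'$ and $\phi$ is $\Gamma$-invariant. Apply (4.2) to $u=1$ and the tangential field $\partial\phi$. Since $\chi(T_j)$ is equivalent to $1_{A_j}$, the claim follows.

(2) The field $\partial F$ is tangential, so (4.1) and (4.2) give
$$
\int\nabla u\cdot\nabla F_j-\mu\int u\cdot F_j=O(\varepsilon_j)\|u\|_{H^1}.
$$
The spectral measures $\sigma_j$ of $F_j$ therefore satisfy $\int\frac{(s-\mu)^2}{1+s}\,d\sigma_j(s)\to0$. Hence they concentrate at $\mu$.

(3) The limit orbit of $(T_j,S_j)$ contains a point $(\tau,\sigma)$. Its stabiliser is contained in $\Gamma$, and so equals $\Gamma$ by minimality. Thus the constant map $\sigma$ is $\Gamma$-equivariant, and its pull-back is equivalent to $\eta_jS_j$. ∎

## 5. Lowering the frequency

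Consider the sequences of tensors of type $W$ which are bounded in $L^4$, modulo equivalence, with the scalar product $\langle u,v\rangle=\lim\int u_j\cdot v_j$. Let $\mathscr H(W)$ be the completion. By truncation and smoothing, uniformly bounded sequences of smooth tensors are dense in it.

The Neumann resolvent $\mathcal R=(1-\Delta)^{-1}$ acts on $\mathscr H(W)$ as a self-adjoint operator with $0\le\mathcal R\le1$. If $f_j$ is uniformly bounded, then $D\mathcal Rf_j$ is bounded in $H^1\cap L^4$, by (2.4) and (1.4). Hence $D\mathcal R$ extends to a contraction $\mathscr H(W)\to\mathscr H(\mathbb R^m\otimes W)$.

If a sequence $w_j$ is bounded in $H^1\cap L^4$, the Cauchy–Schwarz inequality in $H^1$ gives
$$
|\langle w,v\rangle|^2\le\langle\mathcal Rv,v\rangle\,\lim\big(\|w_j\|_2^2+\|\nabla w_j\|_2^2\big). \tag{5.1}
$$

Multiplication by $\eta_j$, or equivalently by $1_{A'_j}$, is an orthogonal projection $\eta$. It commutes with $\mathcal R$ and with $D\mathcal R$. Indeed, let $u_j=\mathcal Rf_j$ with $f_j$ uniformly bounded. Then $u_j\nabla\eta_j$ and $\nabla\eta_j\cdot\nabla u_j$ tend to zero in $L^2$. By the weak formulation of the resolvent equation, $\eta_ju_j-\mathcal R(\eta_jf_j)\to0$ in $H^1$.

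Let $\mathscr M(W)$ be the closure of the pull-backs, and write
$$
\eta\mathscr H(W)=\mathscr M(W)\oplus\mathscr K(W)
$$
for the orthogonal decomposition. Equivariant eigenmaps span a dense subspace of the equivariant $L^2$ maps. So Lemma 4.2 shows that $\mathcal R$ preserves $\mathscr M$, where it acts as the resolvent of the model. Consequently $\mathcal R$ also preserves $\mathscr K$.

Both $f\mapsto X\otimes f$ and $D\mathcal R$ map $\mathscr K(W)$ into $\mathscr K(\mathbb R^m\otimes W)$. For the first map, note that $X_j\cdot F_j=(x\cdot F)_j$. For the second, use (4.2). In case B the tangential fields are dense in $L^2$, and in case S a derivative pairs only with the tangential part of $F$.

**Proposition 5.1.** *For every type $W$, the operator $\mathcal R$ vanishes on $\mathscr K(W)$.*

*Proof.* Suppose not, and define $\lambda\in[0,\infty)$ by
$$
\frac1{1+\lambda}=\sup_W\big\|\mathcal R|_{\mathscr K(W)}\big\| .
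$$
Fix a type $W$ for which this norm is positive, and write it as $\frac1{1+\mu}$. We can choose $W$ so that $\mu\ge\lambda$ is as close to $\lambda$ as we wish.

*Step 1: approximate eigentensors.* Given $\delta>0$, choose a unit vector $f^0\in\mathscr K(W)$ with $\|(1+\mu)\mathcal Rf^0-f^0\|\le\delta$. Choose a uniformly bounded smooth sequence $f_j$ within $\delta$ of $f^0$, and put $u_j=(1+\mu)\mathcal Rf_j$.

We now drop the index $j$. We write $\simeq$ for equality up to an error $o(1)$ which vanishes when first $j\to\infty$ and then $\delta\to0$. Since $\Delta u+\mu u=(1+\mu)(u-f)$,
$$
\|u-f^0\|\simeq0,\qquad\|\Delta u+\mu u\|_2\simeq0,\qquad\|\nabla u\|_2^2\simeq\mu .
$$
Letting $j\to\infty$ and then $\alpha\to0$ in (2.3), we get
$$
\|\nabla^2u\|_2^2+\mathcal B(\nabla u)\le\mu^2+o(1). \tag{5.2}
$$

*Step 2: $\lambda$ is positive.* The sequence $\mathcal Pu$ is parallel, so it is orthogonal to $f^0$ by Lemma 4.2(3). Then (2.6) gives $1\le C_1\sqrt\mu$. Since $C_1$ does not depend on $W$, we have $\lambda\ge C_1^{-2}$.

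*Step 3: a tensor of lower frequency.* In case B, put
$$
w=Du+s\,X\otimes u,\qquad s=\frac{2\mu}n,
$$
and let $p=\int u\cdot\nabla_Xu$ and $p'=\int|X|^2|u|^2$. Terms containing $Y$ vanish as $j\to\infty$, because $u$ is bounded in $L^\infty$ and $\nabla u$ in $L^4$. Integrating by parts with $\nabla_Nu=0$, we find
$$
\int X_i\,\nabla_k\nabla_iu\cdot\nabla_ku\simeq-\mu+\mu p,\qquad\int|X|^2|\nabla u|^2\simeq\mu p'-2p .
$$
Since $\nabla_kw_i=\nabla_k\nabla_iu+s(g_{ki}u+X_i\nabla_ku)+O(|Y||u|)$, it follows that
$$
\begin{aligned}
\|\nabla w\|_2^2&\simeq\|\nabla^2u\|_2^2+2s(\mu p-2\mu)+s^2(n+\mu p'),\\
\|w\|_2^2&\simeq\mu+2sp+s^2p'.
\end{aligned}
$$
The terms in $p$ and $p'$ cancel in $\|\nabla w\|_2^2-\mu\|w\|_2^2$. By (5.2),
$$
\|\nabla w\|_2^2\le\mu\|w\|_2^2-q+o(1), \tag{5.3}
$$
where $q=4s\mu-ns^2=4\mu^2/n$.

In case S, put $w=Du$. Then (2.2) and (5.2) give (5.3) with $q=(n-2)\mu$.

*Step 4: conclusion.* In both cases
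$$
\frac q\mu-o(1)\le\|w\|^2\le\Big(\sqrt\mu+\frac{2\mu}n\Big)^2+o(1).
$$
Moreover, $w$ lies within $o(1)$ of $\mathscr K(\mathbb R^m\otimes W)$, so $\langle\mathcal Rw,w\rangle\le\frac{1}{1+\lambda}\|w\|^2+o(1)$. By (5.1) with $v=w$, this implies $\|\nabla w\|_2^2\ge\lambda\|w\|_2^2-o(1)$. Comparing with (5.3),
$$
q\le(\mu-\lambda)\Big(\sqrt\mu+\frac{2\mu}n\Big)^2 .
$$
Let $\mu\to\lambda$. The right-hand side tends to zero, while $q$ stays bounded below because $\lambda>0$. This is a contradiction. ∎

## 6. The group is finite

Let $h_t$ be the Neumann heat kernel of $\mathbb M$. Using the Haar probability measure of $\Gamma$, define
$$
k_t(x,y)=\int_\Gamma h_t(x,ay)\,da .
$$
For a function $K$ on $(\mathbb M/\Gamma)^2$, write $\Phi_j^*K(x,y)=K(\Phi_jx,\Phi_jy)$.

**Lemma 6.1.** *For fixed $t\in(0,1]$, the heat kernels $H^j_t$ of $M_j$ satisfy*
$$
\Big\|H_t^j-\tfrac{|\mathbb M|}V\,\Phi_j^*k_t\Big\|_{L^1(A_j'\times A_j')}\to0 .
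$$

*Proof.* Let $F^1,F^2,\dots$ be an orthonormal basis of $\Gamma$-invariant Neumann eigenfunctions of $\mathbb M$, with eigenvalues $\mu_1\le\mu_2\le\cdots$. If the list is finite, set the remaining $\mu_k$ equal to $+\infty$. Let $\Pi_j$ be the orthogonal projection onto the span of the functions $1_{A_j'}F^i\circ\Phi_j$ with $i\le k$.

We first claim that, for every $L$,
$$
\lim_j\ \sup\Big\{\|(1-\Pi_j)(1_{A_j'}f)\|_2^2\ :\ \|f\|_{H^1}+\|f\|_4\le L\Big\}\le\frac{L^2}{1+\mu_{k+1}}. \tag{6.1}
$$
Take an admissible sequence $f_j$, and let $v$ be the class of $(1-\Pi_j)(1_{A_j'}f_j)$. It lies in $\mathscr M\oplus\mathscr K$ and is orthogonal to the first $k$ pull-backs. By Proposition 5.1, $\langle\mathcal Rv,v\rangle\le\|v\|^2/(1+\mu_{k+1})$. Since $\|v\|^2=\langle f,v\rangle$, the claim follows from (5.1).

Next, expand $\sqrt{H^j_t(x,y)}=\sum_l\phi_l(x)s_l(y)$ in an orthonormal basis $(\phi_l)$ of $L^2(M_j)$. Then $\sum s_l^2=1$ pointwise, and $\sum\|\nabla s_l\|_2^2\le C_t$ by (3.1).

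Let $f=\sum\pm s_l$ be a finite partial sum with independent random signs. Then $\mathbb E\|f\|_4^4\le3\Lambda$ and $\mathbb E\|f\|_{H^1}^2\le C_t$. So, for $L\geq1$, the constraint in (6.1) fails with probability at most $C_tL^{-2}$. Taking expectations, and using the Cauchy–Schwarz inequality on the exceptional event, we get
$$
\lim_j\sum_l\|(1-\Pi_j)(1_{A_j'}s_l)\|_2^2\le\frac{L^2}{1+\mu_{k+1}}+\frac{C_t}L .
$$
The right-hand side is arbitrarily small if $L$, and then $k$, are large.

By the symmetry of $H^j_t$, we can project in both variables. The finitely many resulting coefficients converge in $j$. Squaring, we obtain for every $\delta>0$ a continuous function $S$ on $(\mathbb M/\Gamma)^2$ such that
$$
\lim\|H_t^j-\Phi_j^*S\|_{L^1(A_j'\times A_j')}\le\delta. \tag{6.2}
$$

Put $K=\frac{|\mathbb M|}Vk_t$. By Lemma 4.2(1)–(2),
$$
\iint_{A_j'\times A_j'}\big(H_t^j-\Phi_j^*K\big)\,\Phi_j^*\psi\to0
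$$
for $\psi=F^i\otimes F^l$. By uniform approximation, this holds for every continuous $\psi$. Together with (6.2) and the weak convergence in Lemma 4.2(1), it gives $\lim\|\Phi_j^*(S-K)\|_{L^1}\le\delta$. The lemma follows. ∎

**Proposition 6.2.** *The group $\Gamma$ is finite, and $V|\Gamma|\le|\mathbb M|$.*

*Proof.* Otherwise there is $\sigma>0$ with $\frac{|\mathbb M|}{V|\Gamma|}<e^{-\sigma}$, where $1/|\Gamma|=0$ if $\Gamma$ is infinite. Choose $\Psi$ as in Proposition 3.1, vanishing exactly on $(-\infty,-\sigma]$. Then $c_\Psi>0$.

By Lemma 6.1, the integral of $H^j_t$ over $A_j'\times A_j'$ tends to $V$. Its integral over $A_j'\times(M_j\setminus A_j')$ therefore tends to zero. The function $s\mapsto s\,\Psi\big(\log((4\pi t)^{n/2}s)\big)$ is Lipschitz, so we can pass to the limit in (3.2):
$$
c_\Psi|\mathbb M|\le\iint_{\mathbb M\times\mathbb M}k_t\,\Psi\Big(\log\big(\tfrac{|\mathbb M|}V(4\pi t)^{n/2}k_t\big)\Big). \tag{6.3}
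$$

Let
$$
Z_t=\Big\{x\in\mathbb M:\ \tfrac{|\mathbb M|}V(4\pi t)^{n/2}k_t(x,x)>e^{-\sigma}\Big\}.
$$
The kernel $k_t$ is positive semi-definite, so $k_t(x,y)^2\le k_t(x,x)k_t(y,y)$. The integrand in (6.3) thus vanishes unless $x$ or $y$ belongs to $Z_t$. Since $\int k_t(x,y)\,dy=1$, the right-hand side of (6.3) is at most $2|Z_t|$.

For interior $x$, dominated convergence shows that $(4\pi t)^{n/2}k_t(x,x)$ tends, as $t\to0$, to the Haar measure of the stabiliser of $x$. This measure equals $1/|\Gamma|$ for almost every $x$. When $\Gamma$ is infinite, this is because its identity component fixes only a proper subspace. Hence $|Z_t|\to0$, which contradicts (6.3). ∎

## 7. Geometric conclusions

**Proposition 7.1.** *For most $j$ there is an open set $U_j$, with closure in $\{\eta_j>\frac12\}$ and with smooth frontier of area $\alpha_j\le C\varepsilon_j$, such that $|U_j\triangle A_j|\to0$ and $U_j$ is $(C\varepsilon_j,C\alpha_j)$-close to $\mathbb M/\Gamma$.*

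*If $A_j=M_j$ and $\lambda_1(M_j)\ge\Lambda^{-1}$, then moreover $\alpha_j+|M_j\setminus U_j|\le C\varepsilon_j^2$.*

*Proof.* We drop the index $j$.

*Step 1: the domain.* Put
$$
b=\big(|Y|^2+|\nabla T|^2+\operatorname{dist}(T,\mathcal O)^2\big)^{1/2}.
$$
Then $\|\nabla b\|_2\le C\varepsilon$, and $b\to0$ in measure on $A$. Fix a small $\delta\in(0,r)$, independent of $j$. By the coarea formula, there is a regular value $s\in(\delta/2,\delta)$ of $b$ and of $b|_{\partial M}$ such that
$$
\alpha:=|\{b=s\}|\le C\varepsilon\,|\{b>\delta/2\}|^{1/2}\le C\varepsilon .
$$
Let $U=\{b<s\}$. Its closure lies in $A'$, and $|U\triangle A|\to0$.

Under the additional assumption, the mean of $b$ tends to zero. The Poincaré inequality then gives $|\{b>\delta/2\}|\le C\varepsilon^2$, which proves the last statement of the proposition.

*Step 2: the metric estimate.* Since $\Gamma$ is finite, the adapted frames form a $|\Gamma|$-sheeted cover of $A'$. Let $\widetilde U$ be the preimage of $U$, and let $(e_i)$ be the tautological frame, with connection form $\omega$.

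In this frame $T$ has components $\tau+z$, with $z$ normal to $\mathcal O$ at $\tau$, and $\nabla T$ has components $dz+\omega\cdot(\tau+z)$. The map $\omega\mapsto\omega\cdot\tau$ is an isomorphism from $\mathfrak{so}(m)$ onto $T_\tau\mathcal O$. Projecting on $T_\tau\mathcal O$, we can therefore solve for $\omega$ when $\delta$ is small. This gives, on the closure of $\widetilde U$,
$$
|\omega|\le C|\nabla T|,\qquad|\nabla\omega|\le C\big(|\nabla^2T|+|\nabla T|\big).
$$

The map $\Phi$ lifts to the equivariant map $\widetilde\Phi=(X\cdot e_i)_{i\le m}$, with values in $\mathbb M$. We have
$$
\sum_id\widetilde\Phi^i(Z)\,e_i=Z+\beta(Z),\qquad\beta(Z):=Y(Z)+\sum_i(X\cdot\nabla_Ze_i)\,e_i ,
$$
and
$$
|\beta|\le C(|Y|+|\nabla T|)\le C\delta,\qquad|\nabla\beta|\le C\big(|\nabla Y|+|\nabla^2T|+|\nabla T|\big).
$$
For small $\delta$, it follows that $\frac12g\le\widetilde\Phi^*g_0\le2g$ and $\|\widetilde\Phi^*g_0-g\|_{H^1(\widetilde U)}\le C\varepsilon$. In case B, the immersion $\widetilde\Phi$ sends boundary points to the unit sphere, because $X=N$ there. So it is a local diffeomorphism of manifolds with boundary.

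*Step 3: the multiplicity.* Let $\nu(y)$ be the number of preimages of $y\in\mathbb M$ in $\widetilde U$. It is locally constant outside the compact set $Z=\widetilde\Phi(\operatorname{Fr}\widetilde U)$, and $\mathcal H^{n-1}(Z)\le C\alpha$.

Let $\phi$ be a vectorfield compactly supported in the interior of $\mathbb M$. The divergence theorem in $(\widetilde U,\widetilde\Phi^*g_0)$ gives
$$
\Big|\int_{\mathbb M}\nu\operatorname{div}\phi\Big|\le C\alpha\sup|\phi| .
$$
Thus $\nu$ has total variation at most $C\alpha$. By the $BV$ Poincaré inequality on $\mathbb M$, an integer median $d$ of $\nu$ satisfies $\|\nu-d\|_{L^1}\le C\alpha$.

By the area formula and Step 2, $\int\nu\to|\Gamma|V$. Proposition 6.2 shows that this limit lies in $(0,|\mathbb M|]$. Hence $d=1$ for most $j$.

Let $G=\{y\in\mathbb M\setminus Z:\nu(y)=1\}$. This set is open and $\Gamma$-invariant, with $\operatorname{Fr}G\subset Z$ and $|\mathbb M\setminus G|\le C\alpha$. An element of $\Gamma$ which fixes a point of $G$ also fixes its unique preimage, and is therefore trivial.

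Let $\Omega\subset U$ be the projection of $\widetilde U\cap\widetilde\Phi^{-1}(G)$. Then $\Phi:\Omega\to G/\Gamma$ is a diffeomorphism, and
$$
|U\setminus\Omega|\le C\int_{\{\nu\ge2\}}\nu\le2C\|\nu-1\|_{L^1}\le C\alpha .
$$
This proves the proposition. ∎

## 8. Proof of Theorems 1.2 and 1.3

Suppose that one of the statements fails for some $n$ and $\Lambda$. Then there is a sequence $M_j$, with $\varepsilon_j\le1/j$, for which its conclusion fails with $C=j$. It suffices to prove that conclusion for most $j$, with a constant independent of $j$.

In Theorem 1.2, and in the last statement of Theorem 1.3, the sequence $M_j$ is an atom by Lemma 4.1. Proposition 7.1 then shows that $M_j$ is $(C\varepsilon_j,C\varepsilon_j^2)$-close to $\mathbb M/\Gamma$.

For the first statement of Theorem 1.3, let $A^1_j,\dots,A^k_j$ be the partition given by Lemma 4.1. The functions $\eta^i_j=\mathcal P_j1_{A^i_j}$ are non-negative and sum to $1$. We define sets $U^i_j$ as follows.

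- If $A^i$ is an atom, let $U^i_j$ be the set given by Proposition 7.1.
- Otherwise, let $U^i_j=\{\eta^i_j>s\}$, where the regular value $s\in(\frac12,\frac34)$ is chosen by the coarea formula so that the frontier has area at most $C\varepsilon_j$. Then $|U^i_j|\le\Lambda^{-1}$ for most $j$.

The closures of the $U^i_j$ lie in the pairwise disjoint sets $\{\eta^i_j>\frac12\}$. The union $\Sigma_j$ of their frontiers is therefore a smooth closed hypersurface of area at most $C\varepsilon_j$.

Since $|U^i_j\triangle A^i_j|\to0$ for every $i$, the remaining open set $M_j\setminus\bigcup_i\overline{U^i_j}$ has volume tending to zero. So $\Sigma_j$ gives the required decomposition for most $j$. This contradiction proves both theorems. ∎
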